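\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\newtheorem{bigcor}[bigthm]{Corollary}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{out}{Outline}

\newcommand{\map}{\operatorname{map}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Homotopical intersection theory by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Klein and Williams
on deforming a map off a submanifold. A null-bordism of the
intersection is realized by an almost arbitrary homotopy, whose
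unwanted intersections are then cut away by a Urysohn function.
No duality theorem, excision theorem or fiberwise stable homotopy
theory is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives an elementary proof of the main theorems of the
intersection theory of Klein and Williams \cite{KW}. Both theorems
follow from one geometric statement: in a range of dimensions, every
null-bordism of an intersection is swept out by a homotopy. Beyond
textbook differential topology, the proof of that statement takes a
dimension count and a Urysohn function.
\medskip

Fix a compact $n$-manifold $N$, a closed $q$-dimensional submanifold
$i_Q\colon Q\subset N$ in its interior, and a map $f\colon P\to N$
from a closed $p$-manifold. The \emph{intersection problem} is to
decide whether $f$ lifts up to homotopy in the diagram
$$
\xymatrix{
& N-Q \ar[d]\\
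P \ar[r]_f \ar@{..>}[ur] & N\,.
}
$$

The bordism obstruction to doing so comes from Hatcher and Quinn
\cite{HQ}, who treated immersions and embeddings by a generalized
Whitney trick. Koschorke \cite{Ko} deduced the case of coincidences
from their fibered theory. Klein and Williams treated arbitrary maps,
and families of maps, by other means. They pass to sections of a
fibration, stabilize using the Blakers--Massey and Freudenthal
theorems, apply Poincar\'e duality for spectra with a group action,
and recognize a Thom spectrum through their Complement Formula. Crabb
\cite{Cr} gives an account based on fiberwise stable homotopy theory.
Closest to the present note is the geometric argument of Sunyeekhan
\cite{Su} for Theorem~\ref{main} below and its fiberwise version. It
embeds the bordism, destabilizes the bundle data, and assembles a
homotopy in stages over disk bundles.
\medskip

Here is our approach. The difficulty in a geometric proof is to find
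a homotopy which meets $Q$ along a given null-bordism $W$ \emph{and
nowhere else}. We make no attempt to arrange this while building the
homotopy.

The first step is the customary one, as in \cite{HQ} and \cite{Su}:
embed $W$, here in $P\times I$, and destabilize its bundle data. The
second is to define the homotopy near $W$ using those data, and to
extend it over $P\times I$ in any way at all. This creates a set $K$
of unwanted intersections.

The third step removes $K$. The vertical segments through $W$ fill
out a set of dimension at most $p+q-n+2$. This number is less than
the codimension of $Q$ exactly when $p+2q+3\le 2n$. So in general
position $W$ and $K$ have disjoint projections to $P$. We run the
homotopy at full speed over the projection of $W$, and not at all
over the projection of $K$. The device of separating two projections
by a function is borrowed from the general position proof of homotopy
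excision, usually attributed to Boardman (see \cite[th.\ 4.23]{Ha}).
\medskip

To state the theorems, let $E(f,i_Q)$ be the space of triples
$(x,\lambda,y)$, where $x\in P$, $y\in Q$, and $\lambda$ is a path in
$N$ from $f(x)$ to $y$. It carries the virtual bundle
$$
\xi=\tau_N-\tau_P-\tau_Q\,,
$$
the three tangent bundles being pulled back along $\lambda(1/2)$, $x$
and $y$. Write $E(f,i_Q)^\xi$ for the Thom spectrum, and
$\Omega_d(E(f,i_Q);\xi)$ for the bordism group of closed
$d$-manifolds over $E(f,i_Q)$ whose stable normal bundle is
identified with the pullback of $\xi$.

\begin{bigthm}[Klein--Williams]\label{main}
There is a class
$$
\chi(f,i_Q)\in\Omega_{p+q-n}(E(f,i_Q);\xi)
$$
which is zero if $f$ is homotopic to a map into $N-Q$. If
$p+2q+3\le 2n$ and $\chi(f,i_Q)=0$, then $f$ is homotopic to a map
into $N-Q$.
\end{bigthm}

Let $\cF_f$ be the homotopy fiber over $f$ of the inclusion
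$\map(P,N-Q)\to\map(P,N)$.

\begin{bigthm}[Klein--Williams]\label{families}
If $\chi(f,i_Q)=0$, there is a $(2n-2q-p-3)$-connected map
$$
\cF_f\to\Omega^{\infty+1}E(f,i_Q)^\xi\,.
$$
\end{bigthm}

\subsection*{Families}
Suppose $F\colon P\times D^j\to N$ carries $P\times S^{j-1}$ into
$N-Q$, and let $f$ be its restriction at the basepoint of $S^{j-1}$.
The intersection of $F$ with $Q$ defines a class
$\chi^{\rm fam}(F)\in\Omega_{j+p+q-n}(E(f,i_Q);\xi)$.

\begin{bigcor}[Klein--Williams]\label{disk}
Let $0<j\le 2n-2q-p-3$. Then $F$ is homotopic rel $P\times S^{j-1}$
to a map into $N-Q$ if and only if $\chi^{\rm fam}(F)=0$.
\end{bigcor}

\subsection*{Additional remarks}
We take $\chi(f,i_Q)$ to be the Hatcher--Quinn class of the transverse
intersection. In \cite{KW} the obstruction is defined homotopy
theoretically and is compared with this class in \S12. No result of
\cite{KW}, or of the other research papers mentioned above, is used
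below. Like \cite{KW}, we work with smooth manifolds. Since our method
rests on transversality, it does not offer the extension to Poincar\'e
spaces suggested there.

\begin{out}
Section 2 fixes conventions and lists the classical facts we need.
Section 3 defines the invariant. Section 4 proves the Realization
Theorem, which contains all the geometry. Theorem~\ref{main} and
Corollary~\ref{disk} are deduced in Section 5, and
Theorem~\ref{families} in Section 6.
\end{out}

\section{Language}

\subsection*{Conventions}
Spaces are compactly generated, and $I=[0,1]$. For $r\ge0$, a map is
\emph{$r$-connected} if it is onto on path components and, at every
basepoint, bijective on $\pi_i$ for $i<r$ and onto on $\pi_r$. For
$r<0$ there is no condition. Put
$$
k=n-q\,,\qquad E=E(f,i_Q)\,.
$$

Attaching an open collar to $\partial N$ does not affect $E$ or
$\cF_f$ up to homotopy. We therefore assume that $N$ has no boundary;
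its compactness will play no role. Let $\nu$ be the normal bundle of
$Q$. Give it a metric, and identify its total space with an open
neighborhood of $Q$. A map to $N$ is called \emph{transverse} if it is
smooth near the preimage of $Q$ and transverse to $Q$. A bundle and
its pullbacks are denoted by the same symbol, and $\nu_W$ is the
normal bundle of a submanifold $W$.

\subsection*{Bordism}
Transport along the paths $\lambda$ identifies $\xi$ with
$\nu-\tau_P$. Accordingly, a \emph{$\xi$-manifold} is a compact
manifold $W$ with a map $\gamma\colon W\to E$ and a stable isomorphism
$$
\phi\colon\tau_W\oplus\nu\cong\tau_P\,.
$$
Its boundary is a $\xi$-manifold by means of the inward normal, and
$\Omega_d(E;\xi)$ consists of bordism classes of closed $\xi$-manifolds
of dimension $d$. A homotopy of $\gamma$ carries $\phi$ along with it.
Deforming $(\gamma,\phi)$ does not change the class of a closed
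$\xi$-manifold.

\subsection*{Four classical facts}
See \cite[chs.\ 2--4]{Hi} for the first two facts and
\cite[ch.\ II]{St} for the last.
\medskip

\noindent(T) \emph{Transversality.} Let $M$ be a compact manifold. A
map $g\colon M\to N$ missing $Q$ on $\partial M$ is homotopic rel
$\partial M$ to one in \emph{normal form}. This means that $g$ is
transverse and agrees, on a tubular neighborhood of $Y=g^{-1}(Q)$,
with its normal derivative $dg\colon\nu_Y\to\nu\subset N$. A homotopy
between transverse maps which misses $Q$ on $\partial M\times I$ can
be made transverse rel $\partial(M\times I)$.
\smallskip

\noindent(E) \emph{Embedding.} Let $W$ be a compact manifold with
$2\dim W<\dim(M\times I)$. A map $W\to M\times I$ which embeds
$\partial W$ in $(\operatorname{int}M)\times0$ is homotopic rel
$\partial W$ to an embedding which is a product near $\partial W$ and
sends $W-\partial W$ to the interior. Any tubular neighborhood of
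$\partial W$ in $M\times0$ extends, after shrinking, to one of $W$.
\smallskip

\noindent(S) \emph{Stability.} Let $\alpha,\alpha',\beta$ be vector
bundles over a CW pair $(W,Y)$ of dimension less than $k$, with
$\alpha$ and $\alpha'$ of rank $k$. An isomorphism
$\beta\oplus\alpha\cong\beta\oplus\alpha'$ which has the form
$1\oplus\psi$ over $Y$ is homotopic rel $Y$ to one having this form
everywhere. This holds because $\pi_i(GL_{k+b}(\R),GL_k(\R))=0$ for
$i<k$.
\smallskip

\noindent(PT) \emph{Pontryagin--Thom.} Taking the transverse preimage
of the zero section gives an isomorphism
$\pi_j(\Omega^\infty E^\xi)\cong\Omega_{p+j-k}(E;\xi)$ for $j\ge0$.

\section{The intersection invariant}

\subsection*{Marked maps}
Put
$$
\widetilde N=\{(x,\lambda)\in P\times N^I \mid \lambda(0)=f(x)\}\,.
$$
The map $\widetilde N\to P\times N$ sending $(x,\lambda)$ to
$(x,\lambda(1))$ is a fibration. The part lying over $P\times Q$
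is $E$.

\begin{defn}
Let $X$ be a space over $P$. A \emph{marked map} on $X$ is a map
$s\colon X\to\widetilde N$ over $P$. Equivalently, it is a map
$g\colon X\to N$, the \emph{underlying map}, together with a homotopy,
the \emph{marking}, from the composite $X\to P\overset f\to N$ to $g$.
\end{defn}

We say that $s$ misses $Q$, is transverse, or is in normal form when
this is true of $g$.

\begin{lem}\label{marking}
Let $(X,A)$ be a CW pair over $P$.
\begin{enumerate}
\item A marked map on $A$ extends to a marked map on $X$.
\item Given a marked map on $X$, any homotopy rel $A$ of its
underlying map is covered by a homotopy rel $A$ of marked maps.
\item If $A\subset X$ is a homotopy equivalence and $g\colon X\to N$
is a map, then any marking of $g|_A$ extends to a marking of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the homotopy extension property to the composite
$X\to P\to N$ and the marking on $A$. Parts (2) and (3) are lifting
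properties of the fibration $\widetilde N\to P\times N$.
\end{proof}

Let $\cP$ be the space of marked maps on $P$. This is the space of
paths in $\map(P,N)$ starting at $f$, so it contracts to the constant
path $s_f$. The homotopy fiber $\cF_f$ is the subspace of $\cP$
consisting of the marked maps which miss $Q$. A marked map on
$P\times I^j$ is the same thing as a map $I^j\to\cP$.

\subsection*{The invariant}
Let $s$ be a transverse marked map on $P\times I^j$, with underlying
map $g$. Then $Y=g^{-1}(Q)$ is a $\xi$-manifold of dimension $p+j-k$,
the \emph{intersection} of $s$. Its map to $E$ is $s|_Y$, and its
bundle data come from the normal derivative $dg$:
$$
\tau_Y\oplus\nu\;\cong\;\tau_Y\oplus\nu_Y\;=\;\tau_P\oplus\epsilon^j\,.
$$

Now let $s\colon(I^j,\partial I^j)\to(\cP,\cF_f)$ be any map of pairs,
with $j\ge0$. By (T) and \ref{marking}(2), it can be made transverse
rel boundary. Its intersection is then closed, and defines
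$$
\chi(s)\in\Omega_{p+j-k}(E;\xi)\,.
$$
This class depends only on the homotopy class of the map of pairs $s$,
since the intersection of a transverse homotopy is a bordism. It is
zero if $s$ takes values in $\cF_f$.

\begin{defn}
We set $\chi(f,i_Q)=\chi(s_f)$, taking $j=0$.
\end{defn}

For a family $F$ as in the introduction, contracting $D^j\cong I^j$ to
its basepoint provides a marking of $F$. The invariant of this marked
map is $\chi^{\rm fam}(F)$.

\section{The realization theorem}

In this section,
$$
M=P\times I^j\,,\qquad m=p+j\,,\qquad
J=(M\times0)\cup(\partial M\times I)\,,
$$
and $\pr\colon M\times I\to M$ is the projection.

\begin{thm}[Realization Theorem]\label{realization}
Assume $m\le2k-3$. Let $s$ be a marked map on $M$ which is in normal
form and misses $Q$ on $\partial M$. Let $Y$ be its intersection, and
let $(W,\gamma,\phi)$ be a $\xi$-manifold of dimension $m+1-k$ with
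boundary $Y$. Then there is a transverse marked map $S$ on $M\times I$
such that
\begin{enumerate}
\item $S(x,t)=s(x)$ for $(x,t)\in J$;
\item $S$ misses $Q$ on $M\times1$;
\item the intersection of $S$ is $W$, up to a deformation of
$(\gamma,\phi)$ rel $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g$ be the underlying map of $s$. The hypothesis on $m$ gives
\begin{equation}\label{count}
2\dim W<m+1\qquad\text{and}\qquad \dim W+1<k\,.
\end{equation}

\noindent\emph{Step 1: embed the bordism.}
Since $I^{j+1}$ is contractible, the inclusion $Y\subset M\times0$
extends to a map $W\to M\times I$ having the same $P$-coordinate as
$\gamma$. By \eqref{count} and (E), deform this map rel $Y$ to an
embedding, and regard $W$ as a submanifold of $M\times I$. Using the
fibration $E\to P\times Q$, deform $\gamma$ rel $Y$ so that it is a
map over $P$ and its $Q$-coordinate $\gamma_Q$ is smooth. Then
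$\gamma$ is a marked map on $W$ with underlying map $\gamma_Q$.

As $\tau_W\oplus\nu_W=\tau_P\oplus\epsilon^{j+1}$, the inverse of
$\phi$ is a stable isomorphism
$\tau_W\oplus\nu_W\cong\tau_W\oplus\nu$. Over $Y$ it is $1\oplus dg$.
By \eqref{count} and (S), we may deform it rel $Y$ to $1\oplus\psi$,
where
$$
\psi\colon\nu_W\to\nu
$$
is a smooth bundle map covering $\gamma_Q$ and bijective on fibers.
\medskip

\noindent\emph{Step 2: extend arbitrarily.}
Choose a closed tubular neighborhood $V$ of $W$, disjoint from
$\partial M\times I$ and $M\times1$, which meets $M\times0$ in a
tubular neighborhood $V_0$ of $Y$ on which $g=dg$. Viewing $V$ as a
disk bundle in $\nu_W$, we obtain a map
$$
\psi\colon V\to\nu\subset N\,.
$$
It is transverse, it agrees with $g$ on $V_0$, and $\psi^{-1}(Q)=W$.
The marked maps $s$ and $\gamma$ agree on $V_0\cap W=Y$, so they give
a marking of $\psi$ on $V_0\cup W$. By \ref{marking}(3), this marking
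extends over $V$.

Together with $s\circ\pr$ on $J$, this defines a marked map on
$A=J\cup V$. By \ref{marking}(1), it extends to a marked map $S_0$ on
$M\times I$. Let $G$ be the underlying map of $S_0$. Since $A$ is a
neighborhood of $W$ and $A\cap G^{-1}(Q)=W$, we have
$$
G^{-1}(Q)=W\amalg K\,,
$$
where $K$ is compact and disjoint from $A$. Near $W$, the marked map
$S_0$ is transverse and induces the data $(\gamma,\phi)$.
\medskip

\noindent\emph{Step 3: cut away $K$.}
We first perturb $G$ rel $A$ so that
\begin{equation}\label{separate}
\pr(K)\cap\pr(W)=\emptyset\,.
\end{equation}
This asks that $K$ avoid $\pr(W)\times I$, which is a smooth image of
$W\times I$. Because $\dim(W\times I)<k$, it is an instance of general
position, and here are the details.

Embed $N$ in $\R^a$ with smooth tubular retraction $\rho$. Choose
$\beta\colon M\times I\to I$ with support disjoint from $A$ and equal
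to $1$ near $K$. Let $\bar G\colon M\times I\to\R^a$ be a smooth
approximation to $G$. For small $v\in\R^a$, put
$$
G_v=\rho\bigl((1-\beta)G+\beta(\bar G+v)\bigr)\,.
$$
If $\bar G$ is close to $G$ and $v$ is small, then $G_v$ is homotopic
to $G$ rel $A$. By compactness, $G_v^{-1}(Q)-W$ still lies in the set
where $\beta=1$. It can therefore meet $\pr(W)\times I$ only if
$$
v=z-\bar G(\pr(w),t)
\quad\text{for some }(z,w,t)\in\rho^{-1}(Q)\times W\times I\,.
$$
This product has dimension $(a-k)+\dim W+1<a$, so such $v$ form a set
of measure zero. Replace $G$ by $G_v$ for a small $v$ outside that
set, and change $S_0$ rel $A$ accordingly, using \ref{marking}(2).
The conclusions of Step 2 remain true, and \eqref{separate} holds.

Now choose a continuous function $u\colon M\to I$ which is $0$ on
$\pr(K)$ and $1$ near $\pr(W)$. Define
$$
S(x,t)=S_0\bigl(x,\,u(x)\,t\bigr)\,.
$$
This is a marked map, since the $P$-coordinate is untouched. It
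satisfies (1), and it agrees with $S_0$ near $W$.

Suppose that the underlying map of $S$ sends $(x,t)$ into $Q$. Then
$(x,u(x)t)$ lies in $K$ or in $W$. In the first case $u(x)=0$, whence
$(x,0)\in K$; this is impossible because $M\times0\subset A$. In the
second case $u(x)=1$, whence $(x,t)\in W$. So the intersection of $S$
is exactly $W$, which proves (3). Finally, (2) holds because $W$ is
disjoint from $M\times1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{cor}\label{compress}
Let $j\ge0$ and $p+j\le2k-3$. A map
$s\colon(I^j,\partial I^j)\to(\cP,\cF_f)$ with $\chi(s)=0$ is
homotopic rel $\partial I^j$ to a map into $\cF_f$.
\end{cor}

\begin{proof}
Put $s$ in normal form, and apply Theorem~\ref{realization} to a
null-bordism of its intersection. Then $S$ is the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A homotopy from $f$ to a map into $N-Q$ is a point $s\in\cF_f$. Since
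$\cP$ is path connected, $\chi(f,i_Q)=\chi(s)=0$. Conversely, the
inequality $p+2q+3\le2n$ says that $p\le2k-3$. If it holds and
$\chi(f,i_Q)=0$, then \ref{compress} with $j=0$ shows that $\cF_f$ is
nonempty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disk}]
If $\chi^{\rm fam}(F)=0$, apply \ref{compress}. Conversely, a homotopy
rel $P\times S^{j-1}$ from $F$ to a map into $N-Q$ is covered by a
homotopy of marked maps, by \ref{marking}(2). Hence
$\chi^{\rm fam}(F)=0$.
\end{proof}

\section{Proof of Theorem \ref{families}}

Put $r=2k-3-p=2n-2q-p-3$.

\begin{lem}\label{groups}
For $s_0\in\cF_f$ and $j\ge1$, the function
$$
\chi\colon\pi_j(\cP,\cF_f,s_0)\to\Omega_{p+j-k}(E;\xi)
$$
has trivial kernel if $j\le r$, and is onto if $j\le r+1$.
\end{lem}

\begin{proof}
The first assertion is \ref{compress}. For the second, let $W$ be a
closed $\xi$-manifold of dimension $p+j-k$. It is a null-bordism of
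the empty intersection of the constant family $s_0$ on
$M=P\times I^{j-1}$. Since $\dim M\le2k-3$, Theorem~\ref{realization}
applies. The resulting $S$ represents an element of
$\pi_j(\cP,\cF_f,s_0)$, and $\chi(S)=[W]$.
\end{proof}

It remains to induce $\chi$ by a map of spaces. The usual collapse
does this.

\subsection*{The collapse map}
Embed $P$ in $\R^L$, and identify its normal bundle $\eta$ with an
open neighborhood of $P$. Then $\xi+\epsilon^L=\nu\oplus\eta$. Let $T$
be the Thom space of $\nu\oplus\eta$ over $E$, formed by collapsing
the boundary of the fiber product of the unit disk bundles $D(\nu)$
and $D(\eta)$. Set
$$
Z=\Omega^\infty E^\xi
=\operatorname*{colim}_i\,\Omega^{L+i}\Sigma^iT\,.
$$

Suppose $(x,\lambda)\in\widetilde N$ has its endpoint $v=\lambda(1)$
in $D(\nu)\subset N$. Define $R(x,\lambda)\in E$ by traversing
$\lambda$ during the interval $[0,1-|v|/2]$, and the radial segment
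from $v$ to $Q$ during the remaining time. Then $R$ is continuous and
is the identity on $E$. For $s\in\cP$ with underlying map $g$, define
$c(s)\colon S^L=\R^L\cup\infty\to T$ by
$$
c(s)(w)=
\begin{cases}
\bigl(R(s(x));\,g(x),\,w\bigr)
  &\text{if } w\in D(\eta)_x\text{ and }g(x)\in D(\nu),\\
*&\text{otherwise.}
\end{cases}
$$
This gives a continuous map $c\colon\cP\to\Omega^LT\to Z$.

Let $\cF'\subset\cF_f$ consist of the marked maps whose underlying map
avoids the open unit disk bundle of $\nu$. The complement of that
bundle is a deformation retract of $N-Q$, so the inclusion
$\cF'\subset\cF_f$ is a homotopy equivalence. Moreover, $c$ sends
$\cF'$ to the basepoint.

\begin{lem}\label{collapse}
Let $s\colon(I^j,\partial I^j)\to(\cP,\cF')$, where $j\ge0$. Then
$[c\circ s]\in\pi_j(Z)$ corresponds to $\chi(s)$ under {\rm(PT)}.
\end{lem}

\begin{proof}
We may assume that $s$ is transverse, with underlying map $g$ and
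intersection $Y$. The adjoint $S^L\times I^j\to T$ of $c\circ s$ meets
the zero section where $w=0$ and $g$ takes a value in $Q$, that is,
along
$$
Y\subset P\times I^j\subset\R^L\times I^j\,.
$$
It does so transversely, with normal derivative
$dg\oplus1\colon\nu_Y\oplus\eta\to\nu\oplus\eta$. Its restriction to
$Y$ is $R\circ s|_Y=s|_Y$. These are the data which define $\chi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Since $\chi(f,i_Q)=0$, the case $j=0$ of \ref{collapse} provides a
path $\omega$ in $Z$ from the basepoint to $c(s_f)$. For $s\in\cF'$,
the contraction of $\cP$ gives a path $h_s$ from $s_f$ to $s$. Define
$$
\ell\colon\cF'\to\Omega Z\,,\qquad \ell(s)=\omega\cdot(c\circ h_s)\,.
$$
As $\cF'\simeq\cF_f$, it suffices to show that $\ell$ is
$r$-connected. We may assume $r\ge0$, and then $\cF'$ is nonempty by
Theorem~\ref{main}.

Fix any $s_0\in\cF'$. Because $\cP$ is contractible, the boundary map
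$$
\pi_j(\cP,\cF',s_0)\to\pi_{j-1}(\cF',s_0)
$$
is bijective for $j\ge1$. Its inverse is obtained by joining $s_0$ to
each $s$ along the path $h_{s_0}^{-1}\cdot h_s$. The map $c$ carries
this path to a loop canonically homotopic to
$\ell(s_0)^{-1}\cdot\ell(s)$. Thus, after translation by $\ell(s_0)$,
the map induced by $\ell$ on $\pi_{j-1}$ is
$$
c_*\colon\pi_j(\cP,\cF',s_0)\to\pi_j(Z)\,.
$$
By \ref{collapse}, this is the function $\chi$ of Lemma~\ref{groups}.

Consequently $\ell$ is onto on $\pi_i$ for $i\le r$, and has trivial
kernel on $\pi_i$ for $i<r$. For $i\ge1$, a trivial kernel implies
injectivity because the induced map is a homomorphism. For $i=0$ it
does so because $s_0$ was arbitrary. Hence $\ell$ is $r$-connected.
\end{proof}

\end{document}
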